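# Witnesses are bounds: a direct proof of Sanders's equivalences for the uniform Reverse Mathematics zoo

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and what is new

The main result of Sanders [S] consists of four theorems (3.3, 3.8, 3.10 and 3.11). They say that, over Kohlenbach's system $\mathsf{RCA}_0^\omega$, the uniform versions of $\Pi^0_1\mathsf G$, 1-GEN, HYP and NCS are each *explicitly* equivalent to Feferman's search principle $(\mu^2)$. That is, closed terms convert the functionals into one another. The term producing $\mu$ may also use an *extensionality functional*. Section 4 of [S] adds intuitionistic and pointwise ("Herbrandised") versions.

**Known proofs.** Sanders proves an implication in nonstandard arithmetic, puts it in normal form, and applies the term extraction theorem of van den Berg, Briseid and Safarik [BBS].

The shortest alternative I know is Grilliot's trick [G], as formalised by Kohlenbach [K, §3]; see also [S2]. One shows that the functional is discontinuous, uses the discontinuity to decide existential number quantifiers, and obtains $\mu$ by classical logic and choice. I could not search the literature, so this comparison and the references rely on memory and on the supplied text of [S].

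**What is new.**

1. For $\Pi^0_1\mathsf G$, 1-GEN and HYP, we evaluate the functional at one input and read off a bound for the first zero of a given function. This needs no nonstandard analysis, term extraction, discontinuity, choice or classical logic. The result is also stronger, because **no extensionality functional is needed**.
2. For NCS, one comparison of two inputs gives the bound. The test input is essentially Sanders's, in the spirit of Grilliot. The simplification is that it yields the term directly. We also show that here the extensionality functional cannot be omitted.
3. The proof is already intuitionistic and pointwise, so these refinements need no second argument.

**Two necessary corrections.** Theorems 3.10 (HYP) and 3.11 (NCS) are proved as stated. **Theorems 3.3 and 3.8 are false as printed**: the printed uniform $\Pi^0_1\mathsf G$ is provable in the base theory, and the printed uniform 1-GEN is refutable. I prove this in §4. For these two principles I prove the equivalences with corrected definitions, which uniformise the usual $\Pi^0_1\mathsf G$ and 1-GEN.

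**Scope.** Without writing out their uniform versions, [S] also remarks that OPT, AMT, SADS, AST and KPT can be handled by reduction to Theorems 3.10 and 3.11, and FIP by a published result. I do not re-examine those remarks.

## 2. Statement

Let $\mathsf B$ be $\mathsf{E\text{-}PRA}^\omega$ with intuitionistic logic. This is extensional finite-type arithmetic with $\lambda$-abstraction, primitive recursion at type 0, and quantifier-free induction. It is contained in both $\mathsf{E\text{-}HA}^{\omega*}$ and
$$\mathsf{RCA}_0^\omega=\mathsf{E\text{-}PRA}^\omega+\mathsf{QF\text{-}AC}^{1,0}.$$
A formula is *bounded* if all its quantifiers are bounded number quantifiers; parameters of any type are allowed. In $\mathsf B$, bounded formulas are decidable, have characteristic terms, and admit induction and bounded search.

The letters $f,g,h,x$ denote functions on $\mathbb N$. The letters $\sigma,\tau$ denote finite binary strings, coded bijectively by numbers. We write $\preceq$ and $\prec$ for "is an initial segment of", and $f{\restriction}n$ for the first $n$ values of $f$.

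The formula $\varphi_e^f(n)=m$ says that, for some $s$, program $e$ with oracle $f$ and input $n$ halts within $s$ steps with output $m$. The domain of $\varphi_e^f$ is $W_e^f$. From computability theory we use only uniqueness of outputs and the behaviour of three simple search programs, all verified by quantifier-free induction.

The principle $(\mu^2)$ asserts that some $\mu$ satisfies
$$\mathsf{MU}(\mu):\qquad \forall h\,\big(\exists n\,h(n)=0\to h(\mu(h))=0\big).$$

Each principle $P$ below asserts that there is a functional $\Phi$ satisfying the stated condition for all $f$. We write $P(\Phi)$ for this property of $\Phi$. The components of $\Phi(f)$ are a function $G_f$, a witness function $w_f$ and, for $\mathsf{U1G}$, a second witness function $v_f$. In the first two principles $G_f$ is binary.

- **$\mathsf U\Pi^0_1\mathsf G$.** With $D_i^f(\sigma):\equiv\forall k\,f(k,i,\sigma)\neq0$,
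$$\forall i,\tau\ \exists\sigma\succeq\tau\ D_i^f(\sigma)\ \to\ \forall i\,\big[w_f(i)\prec G_f\wedge D_i^f(w_f(i))\big].$$
- **$\mathsf{U1G}$.** For all $e$,
$$G_f{\restriction}w_f(e)\in W_e^f\ \vee\ \forall\sigma\succeq G_f{\restriction}v_f(e)\ (\sigma\notin W_e^f).$$
- **$\mathsf{UHYP}$.** For all $e,k$, the number $n=w_f(e,k)$ satisfies
$$n\ge k\ \wedge\ \forall m\,\big(\varphi_e^f(n)=m\to m<G_f(n)\big).$$
- **$\mathsf{UNCS}$.** For all $e$, the number $n=w_f(e)$ satisfies
$$\neg\big(\varphi_e^f(n)=G_f(n)\big).$$

As in [S], $\Xi$ is an *extensionality functional* for $\Phi=(G,w)$, written $\mathsf{Ext}(\Phi,\Xi)$, if for all $f,f',k$ the number $N=\Xi(f,f',k)$ satisfies
$$f{\restriction}N=f'{\restriction}N\ \to\ \big(G_f{\restriction}k=G_{f'}{\restriction}k\ \wedge\ w_f{\restriction}k=w_{f'}{\restriction}k\big).\tag{1}$$

**Theorem.** *For each of the four principles $P$ there are closed terms $s,t$ such that $\mathsf B$ proves:*

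- **(a)** $P(\Phi)\to\mathsf{MU}(t(\Phi))$, *if $P$ is $\mathsf U\Pi^0_1\mathsf G$, $\mathsf{U1G}$ or $\mathsf{UHYP}$;*
- **(b)** $P(\Phi)\wedge\mathsf{Ext}(\Phi,\Xi)\to\mathsf{MU}(t(\Phi,\Xi))$, *if $P$ is $\mathsf{UNCS}$;*
- **(c)** $\mathsf{MU}(\mu)\to P(s(\mu))$, *in all four cases.*

*All four principles are equivalent to $(\mu^2)$ over $\mathsf{RCA}_0^\omega$, and the first three already over $\mathsf B$.*

## 3. Proof

### From $\Phi$ to $\mu$

It suffices to give a numerical term $b$, in $h$ and the given functionals, such that
$$\text{if $h$ has a zero, then $h$ has a zero below $b$.}\tag{2}$$
The term $t$ then returns the least $j<b$ with $h(j)=0$, or $0$ if there is none.

Each $b$ below is defined for every $h$. To verify (2), assume $h(z)=0$. The decidable set
$$L=\{\sigma: h\text{ has a zero below }|\sigma|\}$$
is then dense, since it contains $\tau0^{z+1}$ for every $\tau$. The length of any member of $L$ is a bound as in (2).

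**$\mathsf U\Pi^0_1\mathsf G$.** Let $f(k,i,\sigma)$ be $0$ if $h(k)=0$ and $\sigma\notin L$, and $1$ otherwise. Since $h$ has a zero, every $D_i^f$ defines the dense set $L$. Hence $w_f(0)\in L$. Take
$$b=|w_f(0)|.$$

**$\mathsf{U1G}$.** Let $e_1$ be a program that halts on $\sigma$ exactly when its oracle has a zero below $|\sigma|$. Then $W_{e_1}^h=L$. Density rules out the second disjunct of $\mathsf{U1G}$, so $G_h{\restriction}w_h(e_1)\in L$. Take
$$b=w_h(e_1).$$

**$\mathsf{UHYP}$.** Let $e_2$ be a program that ignores its input and outputs the position of the first zero of its oracle. By $\mathsf{UHYP}$, its output with oracle $h$ is less than
$$b=G_h(w_h(e_2,0)).$$

This proves (a).

**$\mathsf{UNCS}$.** Let $e_3$ be a program that ignores its input, finds the first nonzero value of its oracle, and outputs that value minus 1. With $\mathbf 0$ the zero function, put
$$n=w_{\mathbf 0}(e_3),\qquad c=G_{\mathbf 0}(n),\qquad 
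x(j)=\begin{cases}c+1&\text{if }h(j)=0,\\0&\text{otherwise,}\end{cases}$$
and take
$$b=\Xi(x,\mathbf 0,e_3+n+1).$$
Since $h$ has a zero, $\varphi_{e_3}^x(n)=c$. If $h$ had no zero below $b$, then $x{\restriction}b=\mathbf 0{\restriction}b$, so (1) would give $w_x(e_3)=n$ and $G_x(n)=c$. This contradicts $\mathsf{UNCS}$ at $x$. Having a zero below $b$ is decidable, so (2) follows intuitionistically. This proves (b).

### From $\mu$ to $\Phi$

This direction uses the usual diagonal and finite extension constructions.

**Lemma** (in $\mathsf B$). *Given $g$, define by primitive recursion*
$$\sigma_0=g(0,\langle0\rangle),\qquad \sigma_{i+1}=g(i+1,\sigma_i0),\qquad G(n)=\sigma_n(n),$$
*reading a missing bit as $0$. If $g(i,\tau)\succeq\tau$ for all $i,\tau$, then $\sigma_i\prec G$ for all $i$.*

*Proof.* Bounded induction gives $|\sigma_i|>i$, and $\sigma_i\preceq\sigma_j$ for $i\le j$. So for $n<|\sigma_i|$, the strings $\sigma_i$ and $\sigma_n$ are comparable and both defined at $n$. Hence $\sigma_i(n)=G(n)$. ∎

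Assume $\mathsf{MU}(\mu)$. For bounded $A$, let $\mu n.A(n)$ be $\mu$ applied to the function that is $0$ where $A$ holds and $1$ elsewhere. Then
$$\exists n\,A(n)\leftrightarrow A(\mu n.A(n)),\qquad 
\forall n\,A(n)\leftrightarrow A(\mu n.\neg A(n)).$$
Working outward from the innermost quantifier, each arithmetical formula becomes equivalent to a bounded formula with parameter $\mu$. Thus each arithmetical $A$ is decidable and has a term $\mu n.A(n)$ that is a witness whenever one exists.

**$\mathsf U\Pi^0_1\mathsf G$.** Use the construction of the Lemma with
$$g(i,\tau)=\mu\sigma.\big(\sigma\succeq\tau\wedge D_i^f(\sigma)\big),$$
and put $G_f=G$ and $w_f(i)=\sigma_i$. If all $D_i^f$ are dense, then $g(i,\tau)$ always extends $\tau$ and satisfies $D_i^f$. Hence $\sigma_i\prec G$ and $D_i^f(\sigma_i)$.

**$\mathsf{U1G}$.** Let $g(e,\tau)$ be $\mu\sigma.(\sigma\succeq\tau\wedge\sigma\in W_e^f)$ if such a $\sigma$ exists, and $\tau$ otherwise. The Lemma gives strings $\sigma_e\prec G$, and each $\sigma_e$ either lies in $W_e^f$ or has no extension in it. Put $G_f=G$ and $w_f(e)=v_f(e)=|\sigma_e|$.

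**$\mathsf{UHYP}$ and $\mathsf{UNCS}$.** Put
$$G_f(n)=1+\max_{e\le n}\ \mu m.\big(\varphi_e^f(n)=m\big).$$
If $e\le n$ and $\varphi_e^f(n)=m$, then $m<G_f(n)$. So take $w_f(e,k)=e+k$ for $\mathsf{UHYP}$, and $w_f(e)=e$ for $\mathsf{UNCS}$. This proves (c).

### The equivalences

For the first three principles, (a) and (c) give the equivalence in $\mathsf B$. For $\mathsf{UNCS}$, it remains to find $\Xi$ in $\mathsf{RCA}_0^\omega$. For all $f,f',k$, some $N$ satisfies (1): if $f\ne f'$, take $N$ beyond a point where they differ, and otherwise take $N=0$ by extensionality. Since (1) is bounded, $\mathsf{QF\text{-}AC}^{1,0}$ supplies $\Xi$. The Theorem is proved. ∎

## 4. Why two printed definitions must be corrected

We use two standard facts. First, $\mathsf{RCA}_0^\omega$ does not prove $(\mu^2)$: it is conservative over $\mathsf{RCA}_0$ for second-order sentences [K, §3], whereas $(\mu^2)$ gives arithmetical comprehension. Second, it does not refute $(\mu^2)$, which holds in the full set-theoretic type structure. So a principle that is provable or refutable in $\mathsf{RCA}_0^\omega$ cannot be equivalent to $(\mu^2)$ there.

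**Principle 3.2 of [S] is provable.** It gives $\Phi$ a second input $g$, and replaces the density hypothesis by
$$\forall i,\tau\ \big[g(i,\tau)\succeq\tau\wedge D_i^f(g(i,\tau))\big].\tag{3}$$
By the Lemma, the primitive recursive functional $\Phi(f,g)=(G,\lambda i.\sigma_i)$ satisfies this principle, provably in $\mathsf B$. So Theorem 3.3 is false as printed.

Allowing $g$ to output non-binary strings does not help, because the principle then becomes refutable. Take $g(i,\tau)=\tau*\langle i+2\rangle$, and let $D_i(\sigma)$ say that $\sigma$ has a first non-binary entry, equal to $i+2$. No sequence meets both $D_0$ and $D_1$.

The faulty step in [S] is the claim that the modified pair $(f_0,g_0)$ still satisfies (3). For example, start with $f\equiv1$ and $g(i,\tau)=\tau$. Then $g_0(i,\langle\rangle)=\langle\rangle$, but $f_0(k,i,\langle\rangle)=0$ for large $k$.

Our correction removes the input $g$ and restores the density hypothesis of $\Pi^0_1\mathsf G$ itself (Principle 3.1 of [S]). It keeps the printed conclusion, including its witness function.

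**Principle 3.7 of [S] is refutable.** It requires $Y=\Phi(X)(1)$ to meet or avoid
$$S_f^X=\{\sigma:\exists\tau\ f(\sigma,\tau,X{\restriction}|\tau|)=0\}$$
for *every function* $f$, including functions defined from $Y$. Choose $f$ with $f(\sigma,\tau,\rho)=0$ exactly when $\sigma\not\prec Y$. No initial segment of $Y$ lies in $S_f^X$, yet each has an extension in $S_f^X$. Both disjuncts fail, so Theorem 3.8 is false as printed.

Our correction uses the $X$-computably enumerable sets $W_e^X$, as in the usual definition of 1-genericity. It keeps both printed witness functions.

## 5. Complements

### The refinements in Section 4 of [S]

Since $\mathsf B\subseteq\mathsf{E\text{-}HA}^{\omega*}$, the intuitionistic explicit equivalences are part of the Theorem.

The proof of (a) uses the correctness of $\Phi$ at only one input $f_h$, given by a term in $h$. Writing $P(\Phi;f)$ for the condition at $f$, we have therefore proved in $\mathsf B$
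$$\forall\Phi,h\ \Big[P(\Phi;f_h)\to\big(\exists n\,h(n)=0\to\exists j<b\ \,h(j)=0\big)\Big].\tag{4}$$
This is the Herbrandisation of [S, §4.2], with one instance of the principle and no instance of extensionality. The proof of (b) gives it with one instance of each.

The nonstandard implications follow as well. In the system $\mathsf{RCA}_0^\Lambda$ of [S], closed terms are standard and application preserves standardness. Suppose $\Phi$ is standard and correct on standard inputs, and let $h$ be standard with a zero.

- In case (a), $f_h$ is standard, so by (4) the standard number $t(\Phi)(h)$ is a zero of $h$.
- In case (b), assume as in [S] that $\Phi$ is standard extensional. If $h$ had no standard zero, the standard functions $x$ and $\mathbf 0$ would agree at all standard arguments. This would give $w_x(e_3)=n$ and $G_x(n)=c$, the same contradiction as before.

In both cases $h$ has a standard zero, which is $\Pi^0_1\text{-}\mathsf{TRANS}$.

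### The extensionality functional in (b) is necessary

**Proposition.** *No closed term $t$ of Gödel's $T$ satisfies $\forall\Phi\,[\mathsf{UNCS}(\Phi)\to\mathsf{MU}(t(\Phi))]$ in the full type structure.*

*Proof.* We use the standard majorisation argument, familiar from Kohlenbach's work. For numbers, $a^*$ *majorises* $a$ if $a^*\ge a$. At higher types, $F^*$ majorises $F$ if $F^*(a^*)$ majorises $F(a)$ whenever $a^*$ majorises $a$. Howard [H] proved that every closed term of $T$ has a majorant.

Let $w_f(e)=e$, and let $G_f(e)$ be $1$ if $\varphi_e^f(e)=0$, and $0$ otherwise. This $\Phi$ satisfies $\mathsf{UNCS}$, and its components $w$ and $G$ are majorised by $\lambda f,e.\,e$ and $\lambda f,e.\,1$. Hence $t(\Phi)$ has a majorant $M$, and $t(\Phi)(h)\le M(\lambda n.1)$ for all binary $h$. But a search operator is unbounded on binary functions, since it must return $n$ when $n$ is the only zero. ∎
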